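\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\bD}{\mathbf D}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Var}{Var}

\title[The local dimension at every point]{The local dimension of self-similar measures with overlaps at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate overlapping self-similar measures on the line from below at every point of an interval. Suppose that the system is exponentially separated, that no weight exceeds the corresponding contraction ratio, and that an interval $J$ is covered twice by the interiors of its own images. We prove that $\mu(B_r(x))=r^{1+o(1)}$ uniformly for $x\in J$. The upper bound is a theorem of Shmerkin, and the lower bound is our contribution.

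As an application, if $\beta$ is below the golden ratio and is, for instance, rational, then the Bernoulli convolution $\mu_\beta$ has local dimension $1$ at every interior point of its support. We also obtain slicing theorems with no exceptional lines. Every line of irrational slope through the open unit square meets the Sierpi\'nski carpet in a set of dimension exactly $\log 8/\log 3-1$. Likewise, for a class of missing-digit sets, the bound in Furstenberg's intersection theorem is attained at every translation in the interior of the sumset.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

The subject of this paper is the pointwise behaviour of self-similar measures with overlaps.

We start by fixing notation. Let $\{S_i(x)=r_ix+t_i\}_{i=1}^\ell$ be an iterated function system (IFS) on $\R$ with $0<r_i<1$, and let $\bp=(p_1,\ldots,p_\ell)$ be a probability vector with positive entries. The attractor $K$ and the self-similar measure $\mu$ are determined by
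\[
K=\bigcup_{i=1}^\ell S_i(K),\qquad \mu=\sum_{i=1}^\ell p_i\,\mu\circ S_i^{-1}.
\]
For a word $u=u_1\cdots u_n$, put $S_u=S_{u_1}\circ\cdots\circ S_{u_n}$ and $p_u=p_{u_1}\cdots p_{u_n}$, and write $S_u(x)=r_ux+t_u$. The IFS is \emph{exponentially separated} if there is $c>0$ such that, for infinitely many $N$,
\begin{equation}\label{e-sep}
|t_u-t_v|\geq c^N\quad\text{for all distinct words $u,v$ of length $N$ with }r_u=r_v.
\end{equation}
The \emph{local dimension} of $\mu$ at $x$ is $\lim_{r\to0}\log\mu(B_r(x))/\log r$, when the limit exists. Here $B_r(x)=[x-r,x+r]$.

The local dimension exists and is constant $\mu$-almost everywhere \cite{FengHu}, and its almost sure value is now well understood. Hochman \cite{Hochman} determined it under exponential separation. Feng and Feng \cite{FF} gave an algorithm which bounds it from below for arbitrary overlaps, and deduced that every Bernoulli convolution with parameter in $(1,2)$ has dimension at least $0.98040856$. A formula valid for all self-similar measures on $\R$ was obtained recently by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}.

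These results say nothing about a prescribed point. In one direction that question was answered by Shmerkin \cite{Shmerkin}, whose theorem on $L^q$ dimensions bounds the mass of \emph{every} ball from above. Our aim is the matching lower bound. Some geometric assumption is needed for this, since balls near the boundary of $K$ may have very small mass. We call a non-degenerate compact interval $J$ \emph{doubly covered} if there is $k\geq 1$ such that each $x\in J$ belongs to $S_u(J^\circ)$ for at least two words $u$ of length $k$. This condition is a relative of the recurrent compact sets of Moreira and Yoccoz \cite{MY}. Our main result is as follows.

\begin{theorem}\label{thm-main}
Suppose that the IFS is exponentially separated, that $p_i\leq r_i$ for all $i$, and that $J$ is doubly covered. Then for each $\varepsilon>0$ there is $r_0>0$ such that
\[
r^{1+\varepsilon}\leq\mu(B_r(x))\leq r^{1-\varepsilon}\qquad\text{for all }x\in J\text{ and }0<r<r_0.
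\]
In particular, $\mu$ has local dimension $1$ at every point of $\bigcup_uS_u(J)$, a set which contains an open and dense subset of $K$.
\end{theorem}

The assumption on the weights is necessary. If $p_i>r_i$, then the local dimension is not $1$ at the fixed point of $S_i$, nor at its images under the maps $S_u$, and these images are dense in $K$.

Our first application concerns the Bernoulli convolution $\mu_\beta$, $1<\beta<2$. It is generated by $S_1(x)=\beta^{-1}x$ and $S_2(x)=\beta^{-1}x+1-\beta^{-1}$ with equal weights, and its support is $[0,1]$. This IFS is exponentially separated when $\beta$ is algebraic and is not a root of a non-zero polynomial with coefficients $0,\pm1$. It is also exponentially separated for all $\beta$ outside a set of packing dimension zero; see \cite{Hochman} for both facts. Let
\[
\mathcal N_n(x)=\#\{u\in\{1,2\}^n:\ x\in S_u([0,1])\}.
\]
Up to a rescaling of $x$, this is the number of prefixes of length $n$ of the expansions of $x$ in base $\beta$.

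\begin{theorem}\label{thm-BC}
Let $1<\beta<(1+\sqrt5)/2$, and suppose that $\{S_1,S_2\}$ is exponentially separated. Then for every $x\in(0,1)$,
\[
\lim_{r\to0}\frac{\log\mu_\beta(B_r(x))}{\log r}=1
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\log\mathcal N_n(x)=\log\frac2\beta .
\]
The first equality also holds for the biased measures with $\max\{p_1,p_2\}\leq\beta^{-1}$.
\end{theorem}

For example, $\mu_{3/2}$ has exactly two local dimensions, namely $1$ in $(0,1)$ and $\log2/\log(3/2)$ at the endpoints. The golden ratio is the correct threshold (Remark \ref{rem-sharp}).

Below the golden ratio, Erd\H os, Jo\'o and Komornik \cite{EJK} showed that every interior point has a continuum of expansions. Feng and Sidorov \cite{FS} proved that $\mathcal N_n(x)$ grows exponentially for each such point, and Baker \cite{Baker} improved their rate. Hare and Hare \cite{HH} showed that the local dimension at the endpoints is an isolated value. For almost every $x$, or for typical $\beta$, see \cite{Kempton,JSS}. As far as we know, the exact rate at every point was previously available only when it could be read off from a regular density, as for $\beta=\sqrt2$.

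We turn next to slices. Marstrand's theorem \cite{Marstrand} says that a planar set of positive and finite $s$-dimensional measure, $s>1$, meets many lines in dimension $s-1$. It gives no information on any particular line. Results for all lines are known for some random sets \cite{SS}. For the deterministic sets below, the upper bound for all lines in question follows from \cite{Shmerkin,Wu}, and we prove that it is always attained.

\begin{theorem}\label{thm-carpet}
Let $F\subset[0,1]^2$ be the Sierpi\'nski carpet. If a line $\mathcal L$ has irrational slope and meets $(0,1)^2$, then
\[
\dim_H(F\cap \mathcal L)=\dim_B(F\cap \mathcal L)=\frac{\log8}{\log3}-1.
\]
\end{theorem}

Irrationality cannot be dropped. Manning and Simon \cite{MS} showed that for each rational slope, almost every slice has strictly smaller dimension.

\begin{theorem}\label{thm-pq}
Let $p>q>100$ be integers with $\log p/\log q\notin\mathbb Q$. Let $A\subset[0,1]$ consist of the numbers with a base $p$ expansion avoiding one given digit in $[p/3,2p/3]$, and define $B$ in the same way in base $q$. Then for every $\gamma\in[1/10,10]$ and every $x\in(0,1+\gamma)$,
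\[
\dim_H\big(A\cap(x-\gamma B)\big)=\dim_HA+\dim_HB-1 .
\]
\end{theorem}

The inequality ``$\leq$'' is Furstenberg's intersection conjecture, proved by Shmerkin \cite{Shmerkin} and Wu \cite{Wu}. Thickness arguments such as those of \cite{HKY} show that intersections of this kind are large, but do not give their dimension.

All four theorems are deduced from a gap theorem (Theorem \ref{thm-gap}). Roughly, the words whose intervals contain the worst point either carry no more mass than the heaviest single word, or carry as much mass as Lebesgue measure predicts.

The idea is the following. By separation, the many words which cover a given point have distinct translations, so they act as a source of randomness at later scales. Many independent sources add up to a nearly Gaussian displacement, and under such a displacement the average mass is that of Lebesgue measure. The accumulation of variance from disjoint blocks of digits is familiar from \cite{Hochman,Varju,KK}. The difficulty here is that the point is arbitrary, so we do not control the scales at which each source acts. We overcome it by attaching a small R\'enyi-type weight to every source. This leads to a chain of exponents $d_0,\ldots,d_M$ which must increase at a definite rate, although its two ends must nearly agree.

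Section \ref{S-2} collects the results that we quote and two elementary lemmas. The gap theorem is proved in Section \ref{S-3}, and Theorem \ref{thm-main} in Section \ref{S-4}. Section \ref{S-5} treats Bernoulli convolutions and Section \ref{S-6} treats slices. In Section \ref{S-7} we indicate what the method leaves open.

\section{Preliminary}\label{S-2}

We use the following two upper bounds.

\begin{theorem}[{\cite[Theorem 6.6 and Lemma 1.7]{Shmerkin}}]\label{thm-Sh}
If the IFS is exponentially separated and $p_i\leq r_i$ for all $i$, then for each $\varepsilon>0$ there is $C_\varepsilon$ such that $\mu(B_r(x))\leq C_\varepsilon r^{1-\varepsilon}$ for all $x\in\R$ and $0<r<1$.
\end{theorem}

Indeed, Shmerkin shows that the $L^q$ dimension of $\mu$, $q>1$, is $\min\{1,\tau/(q-1)\}$, where $\sum_ip_i^qr_i^{-\tau}=1$. The assumption $p_i\leq r_i$ gives $\tau\geq q-1$.

\begin{theorem}[\cite{Shmerkin,Wu}]\label{thm-SW}
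Let $p,q\geq2$ be integers with $\log p/\log q\notin\mathbb Q$. Let $A,B\subset[0,1]$ be closed sets, invariant under multiplication modulo $1$ by $p$ and by $q$ respectively. Then for all $\gamma\neq0$ and $x\in\R$,
\[
\overline{\dim}_B\big(A\cap(x-\gamma B)\big)\leq\max\{0,\dim_HA+\dim_HB-1\}.
\]
\end{theorem}

Fix an integer $b\geq2$, and let $\calD_n$ be the partition of $\R$ into the \emph{cells} $[ib^{-n},(i+1)b^{-n})$, $i\in\mathbb Z$. For a random variable $V$, let $H(V,\calD_n)$ be the entropy, to base $b$, of the cell containing $V$. For a finitely supported probability measure $\nu$ on $\R$, we write $\overline\nu$ for its mean and $\nu_D$ for its normalised restriction to a set $D$ of positive measure.

\begin{lem}\label{lem-ent}
If $V$ takes its values in one cell of $\calD_n$, then for each integer $T\geq1$,
\[
H(V,\calD_{n+T})\leq\log_b6+Tb^{2(n+T)}\Var(V).
\]
\end{lem}

\begin{proof}
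By Chebyshev's inequality, the event $|V-\E V|>b^{-n-T}$ has probability at most $b^{2(n+T)}\Var(V)$. Its indicator has entropy at most $\log_b2$. Off this event $V$ lies in at most three cells of $\calD_{n+T}$, and on it in at most $b^T$ cells.
\end{proof}

\begin{lem}\label{lem-BE}
Given $a\in(0,1)$ and $R\geq1$, there are $c',C'>0$ with the following property. Let $X$ be a finite sum of independent centred random variables, each bounded in absolute value by $\Delta$, and suppose that $a\rho^2\leq\Var(X)\leq\rho^2$. Then
\[
\PP(X\in Q)\geq c'|Q|/\rho
\]
for every interval $Q\subset[-R\rho,R\rho]$ of length $|Q|\geq C'\Delta$.
\end{lem}

\begin{proof}
The centred Gaussian law with variance $\Var(X)$ has density at least $(2\pi)^{-1/2}e^{-R^2/(2a)}\rho^{-1}$ on $Q$. By the Berry--Esseen theorem \cite[XVI.5]{Feller}, the Gaussian measure of $Q$ differs from $\PP(X\in Q)$ by at most $12\Delta/(\sqrt a\,\rho)$.
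\end{proof}

\section{A gap theorem for the worst point}\label{S-3}

We work in a setting which covers all our applications. A \emph{scheme} in base $b$ consists of the following data. For each $n\geq0$ there is a non-empty set $\Sigma_n$ of \emph{types}. Each $\sigma\in\Sigma_n$ carries a compact interval $J_\sigma$ and a finitely supported probability measure $P_\sigma$ on $\R\times\Sigma_{n+1}$.

One step from $\sigma$ produces a translation and a new type according to $P_\sigma$. Let $P^m_\sigma$ be the law of the pair $(t,\tau)$, where $t$ is the sum of the translations produced in $m$ successive steps from $\sigma$, and $\tau$ is the final type. Define
\[
W_m(\sigma,y)=P^m_\sigma\{(t,\tau):\ y\in t+J_\tau\}.
\]
Then
\begin{equation}\label{e-CK}
W_{m+m'}(\sigma,y)=\sum_{(t,\tau)}P^m_\sigma(t,\tau)\,W_{m'}(\tau,y-t).
\end{equation}
We assume that the conditions below hold for some $\eta>0$, $s>0$ and some integer $C\geq1$. For $\sigma\in\Sigma_n$, the closed $\eta b^{-n}$-neighbourhood of $J_\sigma$ is denoted by $J_\sigma^+$.

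\begin{itemize}
\item[(A1)] If $\sigma\in\Sigma_n$, then $J_\sigma\subset[-Cb^{-n},Cb^{-n}]$ and $|J_\sigma|\geq C^{-1}b^{-n}$. Moreover, $|t|\leq Cb^{-n}$ for every atom $(t,\tau)$ of $P_\sigma$.
\item[(A2)] $W_1(\sigma,y)\geq C^{-1}$ for all types $\sigma$ and all $y\in J_\sigma^+$.
\item[(A3)] For all $\sigma$ and $m\geq1$, at most $Cm^C$ types occur among the atoms of $P_\sigma^m$.
\item[(A4)] For infinitely many $m$, every interval $[n,n+Cm]$, $n\geq 0$, contains an integer $n'$ with this property. For each $\sigma\in\Sigma_{n'}$, all atoms of $P^m_\sigma$ have mass at most $Cb^{-sm}$, and distinct atoms $(t,\tau),(t',\tau)$ of the same type satisfy $|t-t'|\geq b^{-n'-Cm}$.
\end{itemize}

Let $w_m$ be the infimum of $W_m(\sigma,y)$ over all types $\sigma$ of all levels and all $y\in J_\sigma^+$. By \eqref{e-CK} and (A2), $w_{m+m'}\geq w_mw_{m'}>0$. Hence the limit
\[
d=\lim_{m\to\infty}-\frac1m\log_bw_m
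\]
exists and is finite.

\begin{theorem}\label{thm-gap}
Under {\rm(A1)--(A4)}, if $d<s$ then $d\leq1$.
\end{theorem}

To prove this we introduce a family of auxiliary exponents. Fix an integer $g_0\geq0$ with $b^{-g_0}\leq\eta$. Let $h\geq1$ be an integer and let $\vartheta\in(0,1]$, both to be chosen later. Set
\[
M=b^{2h},\qquad g=2h+g_0,\qquad\theta=\vartheta/M .
\]
For $0\leq k\leq M$, a \emph{$k$-state of level $n$} is a tuple $\xi=(\sigma,y,\nu_1,\ldots,\nu_k)$ in which $\sigma\in\Sigma_n$ and $y\in\R$, each $\nu_i$ is a finitely supported probability measure carried by a single cell of $\calD_{n+g}$, and
\[
y+\overline\nu_1+\cdots+\overline\nu_k\in J_\sigma .
\]
For a tuple $\bD=(D_1,\ldots,D_k)$ of cells of $\calD_{n+g+m}$ with all $\nu_i(D_i)>0$, put
\[
\pi(\bD)=\prod_{i=1}^k\nu_i(D_i)^{1+\theta},\qquad y_{\bD}=y+\sum_{i=1}^k\overline{(\nu_i)_{D_i}} .
\]
Since $Mb^{-g}\leq\eta$, we always have $y_\bD\in J_\sigma^+$. Summing over all such tuples, define
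\[
Z_m(\xi)=\sum_\bD\pi(\bD)\,W_m(\sigma,y_\bD).
\]
Let $z_k(m)$ be the infimum of $Z_m(\xi)$ over all $k$-states of all levels. Note that $z_k(0)=1$. Each $\nu_i$ charges at most $b^m$ cells of $\calD_{n+g+m}$, so $b^{-m}w_m\leq z_k(m)\leq1$.

\begin{lem}\label{lem-super}
If $\xi$ is a $k$-state of level $n$, then
\[
Z_{m+m'}(\xi)\geq Z_m(\xi)\inf_{\xi'}Z_{m'}(\xi'),
\]
where $\xi'$ ranges over the $k$-states of level $n+m$. Consequently,
\[
d_k:=\lim_{m\to\infty}-\frac1m\log_bz_k(m)=\inf_{m\geq1}\Big(-\frac1m\log_bz_k(m)\Big)
\]
exists and is finite. Moreover, $d\leq d_0$.
\end{lem}

\begin{proof}
For a tuple $\bD$ of cells of $\calD_{n+g+m}$, write $\bD'\prec\bD$ if $\bD'$ is a tuple of cells of $\calD_{n+g+m+m'}$ with $D_i'\subset D_i$ for all $i$. Then
\begin{equation}\label{e-R}
Z_{m+m'}(\xi)=\sum_\bD\pi(\bD)R(\bD),\qquad
R(\bD):=\sum_{\bD'\prec\bD}\frac{\pi(\bD')}{\pi(\bD)}W_{m+m'}(\sigma,y_{\bD'}).
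\end{equation}
If $y_\bD\in t+J_\tau$, then $\xi_{t,\tau}=(\tau,y-t,(\nu_1)_{D_1},\ldots,(\nu_k)_{D_k})$ is a $k$-state of level $n+m$. Keeping only these pairs $(t,\tau)$ in \eqref{e-CK}, we get
\[
R(\bD)\geq\sum_{(t,\tau):\ y_\bD\in t+J_\tau}P_\sigma^m(t,\tau)Z_{m'}(\xi_{t,\tau})
\geq W_m(\sigma,y_\bD)\inf_{\xi'}Z_{m'}(\xi').
\]
This is the first assertion, and the second follows by Fekete's lemma. Finally, $w_{m+1}\geq C^{-1}z_0(m)$ by (A2) and \eqref{e-CK}, so $d\leq d_0$.
\end{proof}

The next proposition is the only place where separation is used. The idea is to store the translations which cover a point as an additional measure.

\begin{proposition}\label{pro-add}
For $0\leq k<M$,
\[
d_k\leq d_{k+1}-\theta(s-d)/C .
\]
\end{proposition}

\begin{proof}
Let $m$ and $n'$ be as in (A4), and put $m'=Cm$. All terms $o(m)$ below are uniform in the state and in its level. Let $\xi=(\sigma,y,\nu_1,\ldots,\nu_k)$ be a $k$-state of level $n'$, and fix a tuple $\bD$ of cells of $\calD_{n'+g+m}$.

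Consider the atoms $(t,\tau)$ of $P^m_\sigma$ with $y_\bD\in t+J_\tau$. Their total mass is $W_m(\sigma,y_\bD)$. By (A1) they satisfy $|t-y_\bD|\leq Cb^{-n'-m}$, so the points $-t$ lie in at most $2Cb^g+2$ cells of $\calD_{n'+g+m}$. By (A3) we may select a set $G$ of these atoms which have a common type $\tau$, for which all the points $-t$ lie in one cell, and whose total mass $\kappa$ satisfies
\begin{equation}\label{e-kappa}
\kappa\geq b^{-o(m)}W_m(\sigma,y_\bD)\geq b^{-dm-o(m)} .
\end{equation}
Let $\nu$ be the probability measure giving mass $P^m_\sigma(t,\tau)/\kappa$ to $-t$, for $(t,\tau)\in G$. Since $J_\tau$ is convex, $y_\bD+\overline\nu\in J_\tau$. Thus
\[
\xi'=(\tau,y,(\nu_1)_{D_1},\ldots,(\nu_k)_{D_k},\nu)
\]
is a $(k+1)$-state of level $n'+m$.

By (A4), each cell of $\calD_{n'+m+g+m'}$ contains at most one atom of $\nu$, and each atom of $\nu$ has mass at most $Cb^{-sm}/\kappa$. With the notation of \eqref{e-R}, it follows from \eqref{e-CK} that
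\begin{align*}
z_{k+1}(m')\leq Z_{m'}(\xi')
&=\sum_{\bD'\prec\bD}\frac{\pi(\bD')}{\pi(\bD)}\sum_{(t,\tau)\in G}\Big(\frac{P^m_\sigma(t,\tau)}{\kappa}\Big)^{1+\theta}W_{m'}(\tau,y_{\bD'}-t)\\
&\leq\Big(\frac{Cb^{-sm}}\kappa\Big)^\theta\,\frac{R(\bD)}\kappa .
\end{align*}
In view of \eqref{e-kappa}, this gives
\[
R(\bD)\geq W_m(\sigma,y_\bD)\,b^{\theta(s-d)m-o(m)}z_{k+1}(m').
\]
We multiply by $\pi(\bD)$ and sum over $\bD$ to obtain
\begin{equation}\label{e-gain}
Z_{m+m'}(\xi)\geq z_k(m)\,z_{k+1}(m')\,b^{\theta(s-d)m-o(m)} .
\end{equation}

Now take a $k$-state of an arbitrary level $n$, and choose $n'=n+l$ as in (A4), with $0\leq l\leq Cm$. Split $(2C+1)m$ steps into three stretches of lengths $l$, $m+m'$ and $Cm-l$. Apply Lemma \ref{lem-super}, using \eqref{e-gain} for the middle stretch. Since $z_k(j)\geq b^{-d_kj-o(m)}$ uniformly for $0\leq j\leq Cm$, we find
\[
\log_bz_k\big((2C+1)m\big)\geq-d_k(C+1)m-d_{k+1}Cm+\theta(s-d)m-o(m).
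\]
Dividing by $m$ and letting $m\to\infty$ along the sequence in (A4) gives $Cd_k\leq Cd_{k+1}-\theta(s-d)$.
\end{proof}

We now show that, when $d>1$, carrying all $M$ measures costs very little. If the measures have little entropy, then the extra exponent $\theta$ is harmless. If they have much entropy, then their sum is nearly Gaussian at some scale, and this gains more than the exponent loses.

\begin{proposition}\label{pro-many}
Suppose that $d>1$, and let $\delta>0$. Then $\vartheta$ and $h$ can be chosen so that $d_M\leq d+\vartheta\delta$.
\end{proposition}

\begin{proof}
Choose an integer $T$ with $\log_b6\leq\delta T/8$, and a multiple $L$ of $T$ with $L\geq12/\delta$. Set
\[
\vartheta=\min\Big\{1,\frac{d-1}{4L}\Big\},\qquad m=Lh .
\]
By Lemma \ref{lem-super} it is enough to prove that, when $h$ is large, every $M$-state $\xi=(\sigma,y,\nu_1,\ldots,\nu_M)$ satisfies
\begin{equation}\label{e-goal}
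Z_m(\xi)\geq b^{-(d+\vartheta\delta)m}.
\end{equation}
The constants appearing below do not depend on $h$ or $\xi$.

Let $n$ be the level of $\xi$. Choose cells $D_i\in\calD_{n+g+m}$ independently at random, with probabilities $\nu_i(D_i)$. Put
\[
Y_i=\overline{(\nu_i)_{D_i}}\in D_i,\qquad Y=y+\sum_iY_i\in J_\sigma^+,\qquad I=-\sum_i\log_b\nu_i(D_i).
\]
Then
\[
Z_m(\xi)=\E\big[b^{-\theta I}W_m(\sigma,Y)\big].
\]
If $\E I\leq\delta Mm/2$, Jensen's inequality gives $Z_m(\xi)\geq w_mb^{-\vartheta\delta m/2}$, and \eqref{e-goal} holds for large $h$. From now on we assume that $\E I>\delta Mm/2$.

\smallskip
\emph{Step 1. A scale with large variance.} By the chain rule,
\[
\E I=\sum_{j\in\{0,T,\ldots,m-T\}}\ \sum_{i=1}^MH\big(Y_i,\calD_{n+g+j+T}\,\big|\,\calD_{n+g+j}\big).
\]
Each conditional entropy is at most $T$. Hence, for $h\geq g_0$, the indices $j>m-g$ contribute at most $Mg\leq3Mh\leq\delta Mm/4$. There is therefore an index $j\leq m-g$ for which the inner sum is at least $\delta MT/4$.

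Fix this $j$, and let $\Delta=b^{-(n+g+j)}$. Let $\calF$ be the $\sigma$-algebra generated by the cells of $\calD_{n+g+j}$ containing $Y_1,\ldots,Y_M$. Given $\calF$, the variables $Y_i$ are independent and each ranges over an interval of length $\Delta$. In particular, $\Var(Y\,|\,\calF)\leq M\Delta^2$. On the other hand, Lemma \ref{lem-ent} and the choice of $T$ give
\[
\E\Var(Y\,|\,\calF)\geq2aM\Delta^2,\qquad\text{where }a=\delta b^{-2T}/16 .
\]
So with probability at least $a$,
\begin{equation}\label{e-var}
aM\Delta^2\leq\Var(Y\,|\,\calF)\leq M\Delta^2 .
\end{equation}

\smallskip
\emph{Step 2. The gain from averaging.} Let $c',C'$ be given by Lemma \ref{lem-BE} for $a$ and $R=4C$. Choose an integer $h_0\geq1$ with $b^{h_0}\geq CC'$, and assume that $h>h_0$. Write $m=m_1+m_2+m_3$, where
\[
m_1=g+j-h,\qquad m_2=h-h_0,\qquad m_3=m-g-j+h_0 .
\]
All three numbers are positive. With $\rho=\sqrt M\Delta$, we have
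\[
b^{-(n+m_1)}=\rho,\qquad b^{-(n+m_1+m_2)}=b^{h_0}\Delta .
\]

Condition on an atom of $\calF$ on which \eqref{e-var} holds, and let $y'=\E[Y\,|\,\calF]$, a point of $J^+_\sigma$. Let $(t_1,\tau_1)$ be an atom of $P_\sigma^{m_1}$ with $y'\in t_1+J_{\tau_1}$. The total mass of such atoms is at least $w_{m_1}$. Let $(t_2,\tau_2)$ be \emph{any} atom of $P_{\tau_1}^{m_2}$. By (A1), the interval
\[
Q=t_1+t_2+J_{\tau_2}-y'
\]
lies in $[-4C\rho,4C\rho]$, and $|Q|\geq C^{-1}b^{-m_2}\rho\geq C'\Delta$. Applying Lemma \ref{lem-BE} to $Y-y'$, we get
\[
\PP\big(Y\in t_1+t_2+J_{\tau_2}\,\big|\,\calF\big)\geq c'C^{-1}b^{-m_2}.
\]
On this event, $W_{m_3}(\tau_2,Y-t_1-t_2)\geq w_{m_3}$. Summing by means of \eqref{e-CK} yields
\[
\E W_m(\sigma,Y)\geq ac'C^{-1}\,w_{m_1}\,b^{-m_2}\,w_{m_3}.
\]
Put $\varepsilon=(d-1)/(4L)$. There is $c_\varepsilon>0$ such that $w_l\geq c_\varepsilon b^{-(d+\varepsilon)l}$ for all $l\geq1$. The right-hand side above is thus at least a constant multiple of $b^{-dm-\varepsilon m+(d-1)m_2}$. Since $\varepsilon m=(d-1)h/4$, for large $h$ we have
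\begin{equation}\label{e-avg}
\E W_m(\sigma,Y)\geq2\,b^{-dm+(d-1)h/2}.
\end{equation}

\smallskip
\emph{Step 3. The loss from the weight.} Each $\nu_i$ charges at most $b^m$ cells of $\calD_{n+g+m}$, so $\E\,b^I\leq b^{Mm}$. Hence $\PP(I>2Mm)\leq b^{-Mm}$, which is at most $b^{-dm}$ for large $h$. As $W_m\leq1$, it follows from \eqref{e-avg} that
\[
Z_m(\xi)\geq b^{-2\vartheta m}\big(\E W_m(\sigma,Y)-b^{-dm}\big)\geq b^{-2\vartheta m-dm+(d-1)h/2}\geq b^{-dm}.
\]
The last inequality holds by the choice of $\vartheta$. This proves \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Suppose that $1<d<s$. Take $0<\delta<(s-d)/C$, and choose $\vartheta$ and $h$ by Proposition \ref{pro-many}. Apply Proposition \ref{pro-add} for $k=0,\ldots,M-1$. Since $M\theta=\vartheta$,
\[
d\leq d_0\leq d_M-\vartheta(s-d)/C\leq d+\vartheta\delta-\vartheta(s-d)/C<d,
\]
which is a contradiction.
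\end{proof}

\section{Self-similar measures and the proof of Theorem \ref{thm-main}}\label{S-4}

Assume the hypotheses of Theorem \ref{thm-main}. If \eqref{e-sep} holds for some $N$, then the same bound $c^N$ holds for distinct words of any common length $N'\leq N$ and with the same ratio. To see this, append a common suffix. Consequently, passing to the $k$-th iterate of the IFS preserves $\mu$ and all the hypotheses, and we may assume that $k=1$ in the definition of double covering.

By compactness there is $\eta_0>0$ such that each point within distance $\eta_0$ of $J$ lies in at least two of the intervals $S_i(J)$. In particular, $\sum_ir_i\geq2$.

Choose an integer $b$ with $b^{-1}<\min_ir_i$. Let $\Lambda_n$ be the set of words $u$ such that $r_u\leq b^{-n}$ and no proper prefix of $u$ has this property. Thus $\Lambda_0$ consists of the empty word, and $b^{-n-1}<r_u\leq b^{-n}$ for $u\in\Lambda_n$.

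\begin{proposition}\label{pro-count}
For each $\varepsilon>0$ and all large $m$,
\[
\sum_{v\in\Lambda_m:\ x\in S_v(J)}p_v\ \geq\ b^{-(1+\varepsilon)m}\qquad\text{for all }x\in J.
\]
\end{proposition}

\begin{proof}
We first construct a scheme for an arbitrary positive probability vector $\bp$. The type of a word is the vector recording how often each letter occurs in it. Let $\Sigma_n$ be the set of types of the words in $\Lambda_n$. For $u\in\Lambda_n$ of type $\sigma$, put
\[
J_\sigma=r_uJ,\qquad\Gamma_m(\sigma)=\{v:\ uv\in\Lambda_{n+m}\}.
\]
These depend only on $\sigma$. Let $P_\sigma$ be the law of the pair $(r_ut_v,\text{type of }uv)$, where $v\in\Gamma_1(\sigma)$ is chosen with probability $p_v$. Then $P^m_\sigma$ is given by the same formula with $\Gamma_m(\sigma)$, and
\[
W_m(\sigma,y)=\sum_{v\in\Gamma_m(\sigma):\ y/r_u\in S_v(J)}p_v .
\]
For $m\geq 1$, every $v\in\Gamma_m(\sigma)$ satisfies $b^{-m-1}<r_v<b^{-m+1}$ and has length at most $C_0m$, for some integer $C_0$ depending only on the IFS and $b$.

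Conditions (A1) and (A3) are clear. Take $\eta=\eta_0/b$. If $y\in J^+_\sigma$, then $y/r_u$ is within distance $\eta_0$ of $J$. Choosing letters one at a time, we see that
\begin{equation}\label{e-branch}
\#\{v\in\Gamma_m(\sigma):\ y/r_u\in S_v(J)\}\geq2^m .
\end{equation}
This gives (A2).

For (A4), let $N$ be large and satisfy \eqref{e-sep}. Take $m=\lfloor N/C_0\rfloor$ and $n'=n$. Two distinct words $v,v'\in\Gamma_m(\sigma)$ leading to the same type have the same ratio and the same length, which is at most $N$. Hence $|r_ut_v-r_ut_{v'}|\geq b^{-n-1}c^N$. In particular, every atom comes from a single word $v$, and its mass is $p_v\leq r_v^s$, where
\[
s=s(\bp)=\min_i\frac{\log p_i}{\log r_i}.
\]
So (A4) holds. Write $d(\bp)$ for the exponent of this scheme. By Theorem \ref{thm-gap},
\begin{equation}\label{e-gap}
d(\bp)<s(\bp)\quad\Longrightarrow\quad d(\bp)\leq1 .
\end{equation}

Let $s_0>1$ solve $\sum_ir_i^{s_0}=1$, and let $\bp^0=(r_1^{s_0},\ldots,r_\ell^{s_0})$. By \eqref{e-branch},
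\[
d(\bp^0)\leq s_0-\log_b2<s_0=s(\bp^0),
\]
and so $d(\bp^0)\leq1$.

Now let $\bp$ be the given vector, and put $\bp^\zeta=(1-\zeta)\bp^0+\zeta\bp$. For $0\leq\zeta<1$ we have $p_i^\zeta<r_i$ for all $i$, that is, $s(\bp^\zeta)>1$. The function $d$ is continuous, since the bound on the lengths of words gives
\[
|d(\bp)-d(\bp')|\leq C_0\max_i|\log_b(p_i/p_i')| .
\]
The set $\{\zeta\in[0,1):d(\bp^\zeta)\leq1\}$ contains $0$ and is closed in $[0,1)$. By \eqref{e-gap} and the continuity of $d$ and $s$, it is also open. Hence it is all of $[0,1)$, and $d(\bp)\leq1$ by continuity. The proposition follows on taking for $\sigma$ the type of the empty word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The upper bound is Theorem \ref{thm-Sh}. Let $R$ be the diameter of $J\cup K$. If $v\in\Lambda_m$ and $x\in S_v(J)$, then $S_v(K)\subset B_{Rb^{-m}}(x)$. Since $\mu=\sum_{v\in\Lambda_m}p_v\,\mu\circ S_v^{-1}$, Proposition \ref{pro-count} gives
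\[
\mu(B_{Rb^{-m}}(x))\geq b^{-(1+\varepsilon)m}
\]
for all $x\in J$ and all large $m$. As $\varepsilon$ is arbitrary, the lower bound follows.

The last assertion follows from Theorem \ref{thm-Sh} and the inequality $\mu\geq p_u\,\mu\circ S_u^{-1}$. Note that $J\subset K$, so each set $S_u(K)$ contains the interval $S_u(J)$.
\end{proof}

If all ratios are equal, then $\Lambda_m$ consists of all words of a certain length in the original alphabet. Proposition \ref{pro-count}, applied with equal weights, then has the following consequence.

\begin{corollary}\label{cor-count}
Suppose that $r_i=\lambda$ for all $i$, that the IFS is exponentially separated, and that $J$ is doubly covered. For each $\varepsilon>0$ there is $n\geq 1$ such that every $x\in J$ belongs to $S_v(J)$ for at least $(\ell\lambda^{1+\varepsilon})^n$ words $v$ of length $n$.
\end{corollary}

We end this section with a convenient way to find doubly covered intervals.

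\begin{lem}\label{lem-cover}
Let $U$ be a bounded open interval with $U=\bigcup_iS_i(U)$. Suppose that each $x\in U$ lies in $S_u(U)\cap S_v(U)$ for two distinct words $u,v$ of the same length. Then every point of $U$ lies in a doubly covered interval $J\subset U$.
\end{lem}

\begin{proof}
Write $U=(\alpha,\omega)$ and $J=[\alpha+\varepsilon,\omega-\varepsilon]$, with $\varepsilon>0$ small. There are $i,j$ with $S_i(\alpha)=\alpha$ and $S_j(\omega)=\omega$. Let $\alpha'$ and $\omega'$ be the midpoints of $S_i(U)$ and $S_j(U)$. For small $\varepsilon$,
\[
[\alpha+\varepsilon,\alpha']\subset S_i(J^\circ),\qquad[\omega',\omega-\varepsilon]\subset S_j(J^\circ),
\]
and by compactness the sets $S_l(J^\circ)$, $1\leq l\leq\ell$, cover $[\alpha',\omega']$. So they cover $J$.

A point of $U\setminus J$ is carried into $J$ by a power of $S_i^{-1}$ or of $S_j^{-1}$. Hence, for each $x\in U$ and all large $k$, there is a word $w$ of length $k$ with $x\in S_w(J^\circ)$. Applying this to $S_u^{-1}x$ and $S_v^{-1}x$, we obtain two such words. The set of points having two such words of length $k$ is open, and it increases with $k$. By compactness it contains $J$ for some $k$.
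\end{proof}

\section{Bernoulli convolutions}\label{S-5}

\begin{proof}[Proof of Theorem \ref{thm-BC}]
We apply Lemma \ref{lem-cover} with $U=(0,1)$. The sets $S_1(U)$ and $S_2(U)$ cover $U$, and their intersection is $O=(1-\beta^{-1},\beta^{-1})$. As in \cite{EJK}, every point can be moved into $O$. Indeed, if $0<x\leq1-\beta^{-1}$, apply $S_1^{-1}$ until the point first exceeds $1-\beta^{-1}$. At that moment it is at most $\beta-1$, and $\beta-1<\beta^{-1}$ because $\beta$ is below the golden ratio. The case $x\geq\beta^{-1}$ is symmetric.

So every $x\in(0,1)$ lies in a doubly covered interval $J\subset(0,1)$, and the statements on local dimensions follow from Theorem \ref{thm-main}.

Iterating Corollary \ref{cor-count}, we get $\mathcal N_{jn}(x)\geq(2\beta^{-1-\varepsilon})^{jn}$ for all $j\geq1$. Since $\mathcal N_n(x)$ is non-decreasing in $n$, its lower growth rate is at least $\log(2/\beta)$. The reverse bound follows from Theorem \ref{thm-Sh} and the inequality $\mathcal N_n(x)\leq2^n\mu_\beta(B_{\beta^{-n}}(x))$.
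\end{proof}

\begin{remark}\label{rem-sharp}
Let $(1+\sqrt5)/2<\beta<2$. The points $1/(\beta+1)$ and $\beta/(\beta+1)$ lie outside $\overline O$, and they are interchanged by $S_1^{-1}$ and $S_2^{-1}$. At either point, $\mu_\beta(B_{\beta^{-2}r}(x))=\frac14\mu_\beta(B_r(x))$ for small $r$. The local dimension there is therefore $\log2/\log\beta>1$.

Below the golden ratio, some assumption of separation is needed. For a Pisot number $\beta$, the local dimension is less than $1$ at $\mu_\beta$-almost every point \cite{Garsia}.
\end{remark}

\section{Slices and the proofs of Theorems \ref{thm-carpet} and \ref{thm-pq}}\label{S-6}

We use the mass distribution principle in the following form. Consider a tree of nested closed rectangles, in which those of generation $j$ have disjoint interiors and sides comparable to $\rho^j$, for a fixed $\rho\in(0,1)$. If every rectangle has at least $\rho^{-\kappa}$ children, then the limit set has Hausdorff dimension at least $\kappa$. Indeed, dividing mass equally among children gives each rectangle of generation $j$ mass at most $\rho^{\kappa j}$, and a ball of radius $\rho^j$ meets boundedly many of them.

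\begin{proof}[Proof of Theorem \ref{thm-carpet}]
By the symmetries of the square, we may assume that $\mathcal L=\{(x_1,x_2):x_1+\gamma x_2=x\}$, with $\gamma\in(0,1)$ irrational and $x\in U=(0,1+\gamma)$. The image of $F$ under $(x_1,x_2)\mapsto x_1+\gamma x_2$ is the attractor of the maps
\[
S_{i,j}(y)=\frac{y+i+\gamma j}3,\qquad(i,j)\in\{0,1,2\}^2\setminus\{(1,1)\}.
\]

This IFS is exponentially separated, by a standard argument (cf.\ \cite[Theorem~1.6]{Hochman}). For distinct words of length $N$, we have $3^N(t_u-t_v)=a+\gamma e$ with integers $(a,e)\neq(0,0)$ and $|e|<3^N$. Let $Q$ be the denominator of a convergent of $\gamma$, and choose $N$ with $3^N\leq Q<3^{N+1}$. Then $|a+\gamma e|\geq1/(2Q)$, which gives \eqref{e-sep} for infinitely many $N$.

Next we check the hypotheses of Lemma \ref{lem-cover}. The intervals $3S_{i,j}(U)$ with $j=0$ cover $(0,3+\gamma)$, and those with $j=2$ cover $(2\gamma,3+3\gamma)$. Those with $j=1$ are $(\gamma,1+2\gamma)$ and $(2+\gamma,3+2\gamma)$. So $U=\bigcup S_{i,j}(U)$. Moreover, $y$ lies in two of the sets $S_{i,j}(U)$ whenever $3y$ belongs to
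\[
(\gamma,1+\gamma)\cup(2\gamma,3+\gamma)\cup(2+\gamma,3+2\gamma)=(\gamma,3+2\gamma).
\]
If $0<3y\leq\gamma$, apply $S_{0,0}^{-1}$ until $3y>\gamma$ for the first time. Then $3y\leq3\gamma<3+2\gamma$. The case $3y\geq3+2\gamma$ is symmetric. Hence $x$ lies in a doubly covered interval $J\subset U$.

Iterating Corollary \ref{cor-count}, we obtain a tree of construction squares of $F$, all of which meet $\mathcal L$. The squares of generation $j$ have side $3^{-jn}$, and each has at least $(8\cdot3^{-1-\varepsilon})^n$ children. The limit set lies in $F\cap\mathcal L$, so
\[
\dim_H(F\cap\mathcal L)\geq\frac{\log8}{\log3}-1-\varepsilon .
\]
On the other hand, at most $8^n\mu(B_{2\cdot3^{-n}}(x))$ construction squares of side $3^{-n}$ meet $\mathcal L$, where $\mu$ is the self-similar measure with equal weights. Theorem \ref{thm-Sh} then gives the matching bound for the upper box dimension.
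\end{proof}

For Theorem \ref{thm-pq} we need Newhouse's gap lemma \cite[Chapter 4]{PT}, in the following form. Let two Cantor sets have thicknesses with product greater than $1$, and suppose that the gaps of each are shorter than the diameter of the other. Then their sum is an interval.

Let $E$ be the set of digits allowed in $A$, and let $E'=E\setminus\{0,p-1\}$. Let $E^0$ and $E^1$ be the sets of even and of odd elements of $E'$. Call a set $\{\sum_ia_ip^{-i}:a_i\in E_i\}$ a \emph{reduction} of $A$ if every $E_i$ is one of $E,E',E^0,E^1$, and $E_i=E'$ for all large $i$. It is \emph{plain} if only $E$ and $E'$ are used. Let $A'$ be the reduction with $E_i=E'$ for all $i$. We use the same terms for $B$.

\begin{lem}\label{lem-thick}
If $A^*$ is a reduction of $A$ and $B^*$ is a plain reduction of $B$, then $A^*+\gamma B^*$ is an interval for all $\gamma\in[q^{-1/2},q^{1/2}]$.
\end{lem}

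\begin{proof}
Rescale a $p$-adic interval in the construction of $A^*$ so that its children have length $1$. In each allowed child, the convex hull of the corresponding part of $A^*$ omits at most $3/p$ at either end.

If the digit set is $E$ or $E'$, there is one gap of length at most $1+6/p$, whose bridges have length at least $p/3-3$. The other gaps have length at most $6/p$, and their bridges have length at least $1-6/p$. If the digit set is $E^0$ or $E^1$, the gaps have length at most $3+6/p$, and the bridges again have length at least $1-6/p$.

Order the gaps by generation, with the gap at the missing digit first in each interval. We see that a reduction has thickness at least $1/4$, and a plain one has thickness at least $p/7$. Its gaps have length at most $4/p$, and its diameter is at least $0.9$. The same estimates hold for $B$ with $q$ in place of $p$. Since $p>q>100$, the gap lemma applies.
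\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pq}]
By Theorem \ref{thm-SW}, only the lower bound has to be proved. Put $b=p^2$ and $s=\dim_HA+\dim_HB$. Let $j_n$ be the integer for which
\[
\gamma_n:=\gamma b^nq^{-j_n}\in[q^{-1/2},q^{1/2}).
\]
Then $j_0=0$, and the differences $j_{n+1}-j_n$ are positive and bounded.

We define a scheme with a single type at each level $n$. Its interval is $J_n=b^{-n}(A'+\gamma_nB')$. The step from level $n$ has translation
\[
\sum_{2n<i\leq2n+2}a_ip^{-i}+\gamma\sum_{j_n<j\leq j_{n+1}}e_jq^{-j},
\]
where the $a_i$ and $e_j$ are independent and uniform on the digits allowed in $A$ and $B$. Each block of digits for $m$ consecutive steps has probability comparable to $b^{-sm}$. Conditions (A1) and (A3) are clear.

For $\iota=0,1$, let $A^\iota$ be the reduction with $E_1=E$, $E_2=E^\iota$, and $E_i=E'$ for $i\geq3$. Its convex hull contains $[3p^{-2},1-3p^{-2}]$, while that of $A'$ is $[\frac1{p-1},1-\frac1{p-1}]$. By Lemma \ref{lem-thick}, $A^\iota+\gamma_nB'$ contains the $\frac1{2p}$-neighbourhood of $A'+\gamma_nB'$.

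Take $\eta=\frac1{2p}$ and let $y\in J_n^+$. For each $\iota$ we can write $b^ny=a+\gamma_ne$ with $a\in A^\iota$ and $e\in B'$. The initial digits of $a$ and $e$ form a block whose translation $t$ satisfies $y-t\in J_{n+1}$. The two values of $\iota$ give different blocks. This proves (A2), and also shows that $d\leq s-\log_b2<s$.

We now verify (A4) for all large $m$. The translations of two different blocks for $m$ steps from level $n$ differ by $b^{-n-m}(a+\gamma_{n+m}e)$, where $(a,e)\neq(0,0)$ are integers of absolute value at most $Q=qb^m$. Let $C_1$ be a large integer. Call $n$ \emph{bad} if
\[
|a+\gamma_{n+m}e|<b^{-(C_1+3)m}
\]
for some such pair. In that case $\gamma_{n+m}$ is within $b^{-(C_1+3)m}$ of a positive rational number with numerator and denominator at most $Q$.

Suppose that $n$ and $n+l$ are both bad, where $l=C_1m$, and let $f,f'$ be the corresponding rational numbers. The ratio $\varrho=\gamma_{n+l+m}/\gamma_{n+m}$ lies in $(q^{-1},q)$, and it equals $p^{2l}q^{-j}$ for an integer $j$ with $q^j\leq qb^l$. Thus
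\[
|\varrho f-f'|\leq(q+1)b^{-(C_1+3)m},
\]
whereas $\varrho f-f'$ has denominator at most $q^3b^{(C_1+2)m}$. For large $m$ this forces $\varrho=f'/f$.

It follows that the exponent of each prime in $p^{2l}q^{-j}$ is $O(m)$, with a constant independent of $C_1$. The vectors of prime exponents of $p$ and $q$ are linearly independent, so $l=O(m)$ with a constant independent of $C_1$. This is impossible if $C_1$ was chosen large enough. Hence one of $n$ and $n+C_1m$ is not bad, and (A4) holds.

Theorem \ref{thm-gap} now gives $d\leq1$. So, given $\varepsilon>0$, there is $m$ such that for every $n$ and every $y\in J_n$, at least $b^{(s-1-\varepsilon)m}$ blocks for $m$ steps have $y-t\in J_{n+m}$.

Finally, let $0<x<1+\gamma$. Allow all digits of $A$ and of $B$ in sufficiently many initial places. By Lemma \ref{lem-thick}, we obtain plain reductions with $x\in A^*+\gamma B^*$. Hence, for some $n$, there is a block for the first $n$ steps with $x-t\in J_n$. Starting from this block and iterating, we obtain a tree of construction rectangles of $A\times B$, whose limit set lies in $\{(a,e)\in A\times B:a+\gamma e=x\}$. This set therefore has dimension at least $s-1-\varepsilon$. It is similar to $A\cap(x-\gamma B)$, and the proof is complete.
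\end{proof}

\section{Final remarks}\label{S-7}

\begin{remark}
The factors $r^{\pm\varepsilon}$ in Theorem \ref{thm-main} cannot in general be replaced by constants. Simon and V\'ag\'o \cite{SV} showed that the natural measure on the Sierpi\'nski carpet has a singular projection for a residual set of directions. In the irrational directions of this set, we obtain singular self-similar measures with local dimension $1$ at every interior point of their support.
\end{remark}

\begin{remark}
The dimension formula of \cite{OpenAI,KK} requires no separation, whereas Proposition \ref{pro-add} does. We have not proved Theorem \ref{thm-BC} for every transcendental $\beta$ below the golden ratio, although we expect it to hold. Our method also gives no information on absolute continuity, or on Salem parameters.
\end{remark}

\begin{remark}
Condition (A2) ensures that the exponent $d$ is finite, and the argument cannot start without it. Thus we assume, and do not prove, that the attractor contains an interval. It would be interesting to know whether every exponentially separated IFS on $\R$ with $\sum_ir_i>1$ has a doubly covered interval.
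\end{remark}

\end{document}
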